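\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\gl}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ow}{\overline w}
\newcommand{\uw}{\underline w}
\newcommand{\du}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Vanishing discount without convexity or coercivity]{The vanishing discount problem for monotone systems of Hamilton-Jacobi equations without convexity or coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit of $\gl v^\gl$, as the discount factor $\gl$ tends to zero, for systems of Hamilton-Jacobi equations of Isaacs type on the torus with a constant monotone coupling. No convexity, coercivity, controllability or nonexpansiveness is assumed. Along any increasing family of Hamiltonians such as $H+\theta|p|$, and for all but countably many $\theta$, the limit exists almost everywhere and equals the large time average. For a single equation we also obtain an algebraic rate. Examples show that exceptional parameters and exceptional points do occur, and that the theorem fails for variable couplings. For dynamics independent of the state, we prove ergodicity in every dimension under an explicit nonresonance condition.
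\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior, as $\gl\to0+$, of the solution $v^\gl=(v^\gl_i)_{i\in\I}$ of the weakly coupled system
\[\tag{P$_\gl$}\label{Pl}
\gl v^\gl+Bv^\gl+H[v^\gl]=0\quad\text{in }\T^n=\R^n/\Z^n .
\]
Following Ishii \cite{I1}, we write $\I=\{1,\dots,m\}$ and $H[v]=(H_i(x,Dv_i))_{i\in\I}$. The Hamiltonians are those of zero-sum differential games:
\[\tag{H}\label{H}
H_i(x,p)=\max_{\xi\in\Xi}\min_{\zeta\in Z}\,[-g_i(x,\xi,\zeta)\cdot p-L_i(x,\xi,\zeta)].
\]
Here $\Xi$ and $Z$ are compact metric spaces, $g_i$ and $L_i$ are continuous on $\T^n\times\Xi\times Z$, and $g_i$ is Lipschitz continuous in $x$, uniformly in $(\xi,\zeta)$. The matrix $B=(b_{ij})$ is constant and monotone:
\[\tag{M}\label{M}
b_{ij}\le0\quad\text{for }i\ne j,\qquad \rho_i:=\sum_{j\in\I}b_{ij}\ge0\quad\text{for }i\in\I .
\]
Together with \eqref{Pl} we consider the Cauchy problem
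\[\tag{CP}\label{CP}
u_t+Bu+H[u]=0\quad\text{in }\T^n\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\]

For convex and coercive Hamiltonians the vanishing discount problem is well understood. There is $c\in\R^m$ such that $v^\gl+(\gl I+B)^{-1}c$ converges uniformly. This was proved in \cite{DFIZ} for a single equation and in \cite{DZ,I1} for systems; see \cite{IJ} for nonlinear couplings and \cite{Ni} for rates. Without convexity the bounded part of $v^\gl$ may oscillate \cite{Zi,I2}, although for a single coercive equation the leading term $\gl v^\gl$ still converges \cite{LPV}.

Once coercivity is dropped as well, the leading term itself is in question. Its limit is the long run value of the game, and its existence has been proved only under structural hypotheses. These include controllability \cite{AB}, convexity combined with nonresonance \cite{AL} or with nonexpansiveness \cite{QR}, and nonexpansiveness combined with a radial monotonicity of $H$ \cite{CQ}. For Hamiltonians $H(p)-\ell(x)$ in dimension two, Cardaliaguet \cite{Ca} proved ergodicity under a nonresonance condition and, under nondegeneracy assumptions, the existence of the limit in the resonant case. Some restriction is unavoidable. Indeed, when there are no controls, $\gl v^\gl$ is a time average along an orbit of a vector field, and such averages can diverge on an open set \cite{Ta}.

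Our main result, Theorem~\ref{main}, says that divergence is exceptional. It contains the following statement.

\smallskip
\emph{Assume only \eqref{H} and \eqref{M}, and replace $H_i$ by $H_i+\theta|p|$. For all but countably many $\theta\in\R$, the limits
\[
\lim_{\gl\to0+}\gl v^\gl(x)\qquad\text{and}\qquad\lim_{t\to\infty}\frac{u(x,t)}t
\]
exist and are equal on a dense $G_\delta$ set of full measure. The exceptional parameters and points can be chosen independently of $L$.}
\smallskip

As far as we know, this is new even for $m=1$, where we also prove an algebraic rate for almost every $\theta$ (Theorem~\ref{rate}). When $g$ does not depend on $x$, we show that the limit is generically constant, and we give an arithmetic condition which guarantees this (Theorem~\ref{erg}). The latter provides a counterpart of the nonresonance theorems of \cite{AL,Ca} for nonconvex Hamiltonians in every dimension, and for systems. All these results concern the leading term; we make no assertion on the bounded part of $v^\gl$.

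The proof of Theorem~\ref{main} uses the coercivity of the \emph{difference} of two Hamiltonians. Between two such Hamiltonians we insert a stochastic game with finitely many states, and the comparison remains valid over an infinite horizon. The finite game has a limit value by a theorem of Kohlberg \cite{Ko}. The comparison is a viscosity version of the extremal aiming method of Krasovskii and Subbotin \cite{KS}, carried out separately for each value of the occupation times of the switching process. Related ideas are known for problems with one player. Statements valid for all but countably many sizes of the control range appear in \cite{CK,Gr}, and finite models are placed between two perturbations of a control system in \cite{Li}.

Solutions are understood in the viscosity sense, and functions on $\T^n$ are identified with periodic functions on $\R^n$. We use the following standard facts \c{}(see \cite{EL,IK,CLLN}).

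\begin{theorem}\label{wp}
Assume \eqref{H} and \eqref{M}. For $\gl>0$ and $u_0\in C(\T^n)^m$, the problems \eqref{Pl} and \eqref{CP} have unique continuous solutions, and the comparison principle holds for both. The same is true if $B$ depends continuously on $x$.
\end{theorem}

We set $\1=(1,\dots,1)$ and $B^\gl=\gl I+B$, and $\|\cdot\|$ denotes the sup-norm. Since $B\1\ge0$, comparison gives $\|\gl v^\gl\|\le\|L\|$ and $\|u(\cdot,t)\|\le\|u_0\|+t\|L\|$. In the same way, replacing $L$ by $L'$ changes $\gl v^\gl$ and $u/t$ by at most $\|L-L'\|$.

Section 2 contains two estimates involving occupation times, and Section 3 the comparison with finite games. The convergence theorem is proved in Section 4. Section 5 treats dynamics independent of the state, and Section 6 shows by examples that the restrictions in the main theorem are needed.

\section{Monotone matrices and occupation times}

Fix $\tau>0$. For $s\in[0,\infty)^m$ put $|s|=s_1+\dots+s_m$, and let
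\[
\Delta=\{s:|s|\le\tau\},\qquad \Sigma=\{s:|s|=\tau\}.
\]
Let $e_1,\dots,e_m$ be the standard basis of $\R^m$. Consider the Markov chain on $\I$ which jumps from $i$ to $j\ne i$ at rate $|b_{ij}|$ and is killed at rate $\rho_i$. Let $\pi_{ij}(E)$ be the probability that the chain started at $i$ is alive and in state $j$ at time $\tau$, with its vector of occupation times in $E\subset\Sigma$. For bounded Borel functions $\varphi=(\varphi_j)$ on $\Sigma$ we write
\[
\du{\pi_i,\varphi}=\sum_{j\in\I}\int_\Sigma\varphi_j\,d\pi_{ij}.
\]
Note that $\du{\pi_i,\1}\le1$.

\begin{lemma}\label{FK}
Let $\gl,C\ge0$ and $\mu\in C(\Delta)^m$. Suppose that, for all $j\in\I$ and $s\in\Delta$,
\begin{equation}\label{ode}
-\frac d{d\sigma}\mu_j(s+\sigma e_j)+(B^\gl\mu)_j(s+\sigma e_j)\le C\quad\text{for }\sigma\in(0,\tau-|s|)
\end{equation}
in the viscosity sense. Then $\mu_i(0)\le e^{-\gl\tau}\du{\pi_i,\mu}+C\tau$ for $i\in\I$.
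\end{lemma}

\begin{proof}
Subtracting $C(\tau-|s|)\1$ from $\mu$, we may assume that $C=0$. With $t=\tau-|s|$ and $\beta_j=\gl+b_{jj}$, integration of the scalar inequality \eqref{ode} gives
\[
\mu_j(s)\le e^{-\beta_jt}\mu_j(s+te_j)+\sum_{k\ne j}|b_{jk}|\int_0^te^{-\beta_j\sigma}\mu_k(s+\sigma e_j)\,d\sigma .
\]
Run the chain from $j$ for time $t$, and let $I_t$ and $S_t$ be its state and its vector of occupation times. Let $\bar\mu_j(s)$ be the expectation of $e^{-\gl t}\mu_{I_t}(s+S_t)$ on the event of survival. Conditioning on the first jump shows that $\bar\mu$ satisfies the last relation with equality. Hence $\mu\le\bar\mu$ by Gronwall's lemma, and we take $s=0$.
\end{proof}

It is convenient to treat the accumulated cost as one more state variable. We write points of $\R^{n+1}$ as $X=(x,c)$, and we associate with $u=(u_j(x,t))$ the functions
\[
U_j(X,t)=u_j(x,t)+c .
\]
We also set $\hat p=(p,1)\in\R^{n+1}$ and $C_B=1+\max_i\rho_i$.

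\begin{lemma}\label{step}
Let $F_1,\dots,F_m$ be nonempty compact convex subsets of $\{V\in\R^{n+1}:|V|\le M\}$, where $M>0$. Let $X_0=(x_0,c_0)$, $t_0\ge0$ and $\gl\in[0,1]$. Suppose that $u\in C(\T^n\times[0,\infty))^m$ is a subsolution of
\[
\partial_tu_j+(B^\gl u)_j+\min_{V\in F_j}\,[-V\cdot(Du_j,1)]=0,\qquad j\in\I,
\]
in $\{|x-x_0|<2M\tau\}\times(t_0,t_0+\tau)$. Put
\[
F(s)=X_0+\sum_{k}s_kF_k,\qquad \varphi_j(s)=\max_{X\in F(s)}U_j(X,t_0).
\]
Then, for $i\in\I$,
\[
U_i(X_0,t_0+\tau)\le e^{-\gl\tau}\du{\pi_i,\varphi}+C_B(|c_0|+M\tau)\tau .
\]
\end{lemma}

\begin{proof}
The functions $\mu_j(s)=\max_{F(s)}U_j(\cdot,t_0+\tau-|s|)$ are continuous on $\Delta$. By Lemma~\ref{FK}, it suffices to prove \eqref{ode} with $C=C_B(|c_0|+M\tau)$.

Fix $j$ and $s$, and set $t_1=t_0+\tau-|s|$. By convexity, $F(s+\sigma e_j)=F(s)+\sigma F_j$. Let $\psi\in C^1(\R)$, and let $\mu_j(s+\sigma e_j)-\psi(\sigma)$ have a strict maximum over a compact interval $J\subset(0,\tau-|s|)$ at an interior point $\sigma_0$. For $\ep>0$ we maximize
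\[
u_j(x,t_1-\sigma)+c'-\frac{|x-x'|^2}{2\ep}-\psi(\sigma),\qquad\text{where }(x',c')=X+\sigma V,
\]
over $(x,\sigma,X,V)\in\R^n\times J\times F(s)\times F_j$. Along a sequence $\ep\to0$, the maximum points satisfy $\sigma\to\sigma_0$, $x,x'\to\bar x$ and $c'\to\bar c$. Moreover, $(\bar x,\bar c)$ realizes the maximum which defines $\mu_j(s+\sigma_0e_j)$.

Put $p=(x-x')/\ep$. Since $\sigma>0$ and $F_j$ is convex, optimality in $V$ gives $V\cdot\hat p=\max_{V'\in F_j}V'\cdot\hat p$. Freezing $X$ and $V$, we obtain a test function for $u_j$ with spatial gradient $p$ and time derivative $-\psi'(\sigma)+V\cdot\hat p$. The subsolution inequality therefore reads
\[
-\psi'(\sigma)+(B^\gl u)_j(x,t_1-\sigma)\le0 .
\]
We let $\ep\to0$. For every $k$ we have
\[
u_k(\bar x,t_1-\sigma_0)\le\mu_k(s+\sigma_0e_j)-\bar c,
\]
with equality for $k=j$. By \eqref{M},
\[
-\psi'(\sigma_0)+(B^\gl\mu)_j(s+\sigma_0e_j)\le(\gl+\rho_j)\bar c\le C_B(|c_0|+M\tau).\qedhere
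\]
\end{proof}

\section{Comparison with finite games}

In this section $G=(G_k)$ has the form \eqref{H} with \emph{finite} sets $\Xi$ and $Z$. We write $f_k=(g_k,L_k)$ for its data and set
\[
\widehat G_k(x,P)=\max_{\xi}\min_\zeta\,[-f_k(x,\xi,\zeta)\cdot P]\quad\text{for }P\in\R^{n+1}.
\]
Thus $G_k(x,p)=\widehat G_k(x,\hat p)$. Let $M=1+\|f\|$, fix $\kappa\in(0,1]$, and take any $r\in(0,1]$ so small that
\begin{equation}\label{r}
|f_k(x,\xi,\zeta)-f_k(y,\xi,\zeta)|\le\kappa/2\quad\text{whenever }|x-y|\le2r .
\end{equation}
Then choose $\tau$, a periodic cubic grid $Y$, and a Borel map $x\mapsto[x]\in Y$ commuting with integer translations, such that
\begin{equation}\label{tau}
\tau=\frac{\kappa r}{8M^2},\qquad |x-[x]|\le\frac{\kappa\tau}4 .
\end{equation}
We regard $Y$ also as a finite subset of $\T^n$.

For $y\in Y$, $(\xi_k)\in\Xi^m$, $(\zeta_k)\in Z^m$ and $s\in\Sigma$, write
\[
(\gamma(s),c(s))=\sum_ks_kf_k(y,\xi_k,\zeta_k)\in\R^n\times\R .
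\]
We define an operator $T$ on $\R^{Y\times\I}$ by
\[
(Tz)_i(y)=\min_{(\xi_k)}\max_{(\zeta_k)}\ \sum_j\int_\Sigma\Big(c(s)+z_j([y+\gamma(s)])\Big)\,\pi_{ij}(ds).
\]
This operator is piecewise affine and order preserving. It satisfies $T(z+a\1)\le Tz+a\1$ for $a\ge0$, and so it is nonexpansive in the sup-norm.

To pass from $v\in C(\T^n)^m$ to the grid, we use
\[
(R^+v)_j(y)=\max_{|(h,c)|\le r}[v_j(y+h)+c],\qquad
(R^-v)_j(y)=\min_{|(h,c)|\le r}[v_j(y+h)+c].
\]
The essential feature of the next proposition is that the error depends neither on the size of $u$ nor on its modulus of continuity.

\begin{proposition}\label{sand}
Let $\gl\in[0,1]$, $t\ge0$ and $u\in C(\T^n\times[0,\infty))^m$. Put $G_k^\pm(x,p)=G_k(x,p)\pm\kappa|\hat p|$.

\emph{(i)} If $u$ is a subsolution of $u_t+B^\gl u+G^+[u]=0$, then
\[
R^+u(\cdot,t+\tau)\le e^{-\gl\tau}\,TR^+u(\cdot,t)+2C_Br\tau\1 .
\]

\emph{(ii)} If $u$ is a supersolution of $u_t+B^\gl u+G^-[u]=0$, then
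\[
R^-u(\cdot,t+\tau)\ge e^{-\gl\tau}\,TR^-u(\cdot,t)-2C_Br\tau\1 .
\]
\end{proposition}

\begin{proof}
(i) Fix $(y,i)$. The function $U_i$ is strictly increasing in $c$. Hence there is a unit vector $\nu\in\R^{n+1}$ such that
\[
(R^+u(\cdot,t+\tau))_i(y)=U_i(X_0,t+\tau),\qquad X_0=(x_0,c_0)=(y,0)+r\nu .
\]
Set
\[
F_k=\{V:|V|\le M,\ -V\cdot\nu\ge\widehat G_k(y,\nu)+\kappa/2\}.
\]
Let $\xi^*$ attain the maximum in $\widehat G_k(y,\nu)$. Then $f_k(y,\xi^*,\zeta)-\kappa\nu/2\in F_k$ for every $\zeta$. Together with \eqref{r}, this gives, for $|x-y|\le2r$,
\[
\min_{V\in F_k}[-V\cdot\hat p]\le G_k(y,p)+\frac\kappa2|\hat p|\le G_k^+(x,p).
\]
Since $2M\tau\le r$, Lemma~\ref{step} applies with $t_0=t$ and yields
\begin{equation}\label{s1}
U_i(X_0,t+\tau)\le e^{-\gl\tau}\du{\pi_i,\varphi}+2C_Br\tau .
\end{equation}

Now let $(\xi_k)\in\Xi^m$ be arbitrary. Choose $\zeta_k$ so that $f_k:=f_k(y,\xi_k,\zeta_k)$ satisfies $-f_k\cdot\nu\le\widehat G_k(y,\nu)$. Then
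\begin{equation}\label{aim}
(V-f_k)\cdot(X_0-(y,0))\le-\kappa r/2\quad\text{for all }V\in F_k .
\end{equation}
Let $s\in\Sigma$ and $X=X_0+\sum_ks_kV_k$ with $V_k\in F_k$. By \eqref{aim} and \eqref{tau},
\begin{align*}
|X-(y+\gamma(s),c(s))|^2&=\Big|X_0-(y,0)+\sum_ks_k(V_k-f_k)\Big|^2\\
&\le r^2-\kappa r\tau+4M^2\tau^2\le(r-\kappa\tau/4)^2 .
\end{align*}
Consequently,
\begin{equation}\label{ball}
|X-([y+\gamma(s)],c(s))|\le r\quad\text{for all }X\in F(s).
\end{equation}
It follows that $\varphi_j(s)\le c(s)+(R^+u(\cdot,t))_j([y+\gamma(s)])$. We insert this in \eqref{s1}. Since $(\xi_k)$ was arbitrary, (i) follows.

(ii) Choose a unit vector $\nu$ such that the minimum defining $(R^-u(\cdot,t+\tau))_i(y)$ equals $U_i(X_0,t+\tau)$, where now $X_0=(y,0)-r\nu$. Set
\[
F_k=\{V:|V|\le M,\ -V\cdot\nu\le\widehat G_k(y,\nu)-\kappa/2\}.
\]
For each $\xi$ there is $\zeta$ with $f_k(y,\xi,\zeta)+\kappa\nu/2\in F_k$. Taking $\xi$ optimal for $G_k(y,p)$, we get, for $|x-y|\le 2r$,
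\[
\max_{V\in F_k}[-V\cdot\hat p]\ge G_k(y,p)-\frac\kappa2|\hat p|\ge G_k^-(x,p).
\]
We apply Lemma~\ref{step} to $-u$, with $X_0$ and the sets $F_k$ reflected by $(x,c)\mapsto(x,-c)$. This gives
\[
U_i(X_0,t+\tau)\ge e^{-\gl\tau}\du{\pi_i,\varphi}-2C_Br\tau,\qquad\varphi_j(s)=\min_{F(s)}U_j(\cdot,t).
\]
Let $\xi_k$ attain the maximum in $\widehat G_k(y,\nu)$. Then \eqref{aim}, and hence \eqref{ball}, holds for every $(\zeta_k)\in Z^m$. Therefore
\[
\varphi_j(s)\ge c(s)+(R^-u(\cdot,t))_j([y+\gamma(s)])
\]
for every $(\zeta_k)$, which proves (ii).
\end{proof}

For $\beta\in(0,1)$, let $z^\beta$ be the fixed point of the contraction $\beta T$.

\begin{lemma}\label{kohl}
There exist $\omega\in\R^{Y\times\I}$ and $K>0$ such that
\[
\Big\|z^\beta-\frac\beta{1-\beta}\omega\Big\|\le K,\qquad\|T^lz-l\omega\|\le K+\|z\|
\]
for all $\beta\in(0,1)$, all integers $l\ge0$ and all $z$.
\end{lemma}

\begin{proof}
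Kohlberg's theorem \cite{Ko} states that a piecewise affine nonexpansive map of a finite-dimensional normed space has an invariant half-line. That is, there are $\chi$ and $\omega$ with
\[
T(\chi+t\omega)=\chi+(t+1)\omega\quad\text{for all }t\ge0 .
\]
Thus $\|T^lz-\chi-l\omega\|\le\|z-\chi\|$. The vector $z=\chi+\beta(1-\beta)^{-1}\omega$ satisfies $\beta Tz-z=-(1-\beta)\chi$, so that $\|z-z^\beta\|\le\|\chi\|$. Any $K>2\|\chi\|$ will do.
\end{proof}

\section{The convergence theorem}

We write $H^0\prec H^1$ if there are $\eta,C>0$ such that
\[
H_i^1(x,p)-H_i^0(x,p)\ge\max\{0,\ \eta|p|-C\}\quad\text{for all }x,p,i .
\]
A family $(H^\theta)$, indexed by an interval, is called \emph{increasing} if $H^\theta\prec H^{\theta'}$ for $\theta<\theta'$. No continuity in $\theta$ is required. The basic example is $H+\theta|p|$, which has the form \eqref{H} for either sign of $\theta$.

For $H$ of the form \eqref{H}, define
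\[
\ow_i[H](x)=\max\Big\{\limsup_{\gl\to0+,\,y\to x}\gl v_i^\gl(y),\ \limsup_{t\to\infty,\,y\to x}\frac{u_i(y,t)}t\Big\}.
\]
Define $\uw_i[H]$ in the same way, with $\min$ and $\liminf$. These functions are bounded and independent of $u_0$, and they are respectively upper and lower semicontinuous. Hence
\[
E(H)=\{x\in\T^n:\ow[H](x)=\uw[H](x)\}
\]
is a $G_\delta$ set. At each of its points, $\gl v^\gl$ and $u/t$ converge to the same limit.

\begin{theorem}\label{main}
Assume \eqref{M}. Let $(H^\theta)$ be an increasing family of Hamiltonians of the form \eqref{H}, and let $\sigma$ be a finite Borel measure on $\T^n$. Then there is a countable set $\Theta$ such that, for $\theta\notin\Theta$, the set $E(H^\theta)$ contains a dense $G_\delta$ set $E_\theta$ of full Lebesgue measure and full $\sigma$-measure.

If $H^\theta=H+\theta|p|$, then $\Theta$ and $E_\theta$ can be chosen independently of $L$.
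\end{theorem}

Taking for $\sigma$ a Dirac mass, we see that at any prescribed point convergence fails for at most countably many $\theta$. The theorem also covers equations of pursuit and evasion,
\[
\gl v+a(x)|D'v|-\gamma\,b(x)|D''v|=\ell(x),
\]
where $Dv=(D'v,D''v)$, the functions $a,b$ are positive and Lipschitz, and the parameter is the speed $\gamma>0$. Indeed, replacing $(v,\gl)$ by $(\gamma^{1/2}v,\gamma^{-1/2}\gl)$ leads to the Hamiltonians $\gamma^{-1/2}a|p'|-\gamma^{1/2}b|p''|-\ell$, which increase with $-\gamma$.

The theorem rests on the following principle, which bounds an upper limit by a lower limit.

\begin{theorem}\label{order}
Assume \eqref{M}, and let $H^0\prec H^1$ have the form \eqref{H}. Then $\ow[H^1]\le\uw[H^0]$ on $\T^n$.
\end{theorem}

\begin{proof}
Fix $\ep>0$. There is $\kappa\in(0,1]$ with $H^1+\ep\ge H^0+3\kappa|\hat p|$. The Hamiltonian $H^0+\frac32\kappa|\hat p|$ has the form \eqref{H}, with $\Xi$ replaced by its product with the closed unit ball of $\R^{n+1}$. Replacing both control sets by sufficiently dense finite subsets changes it by at most $\frac12\kappa|\hat p|$. We thus obtain $G$ as in Section 3 with
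\[
H^0\le G^-,\qquad G^+\le H^1+\ep .
\]
Choose $r,\tau,Y$ as in \eqref{r} and \eqref{tau}, and $\omega,K$ as in Lemma~\ref{kohl}.

Let $v^{\gl,0}$ and $v^{\gl,1}$ solve \eqref{Pl} for $H^0$ and $H^1$, with $\gl\le1$, and put $\beta=e^{-\gl\tau}$. Since $B\1\ge0$, the function $v=v^{\gl,1}-\ep\gl^{-1}\1$ is a stationary subsolution for $G^+$. Proposition~\ref{sand} gives $R^+v\le\beta TR^+v+2C_Br\tau\1$. Iterating, and arguing in the same way for $v^{\gl,0}$, we obtain
\[
R^+v\le z^\beta+\frac{2C_Br\tau}{1-\beta}\1,\qquad
R^-v^{\gl,0}\ge z^\beta-\frac{2C_Br\tau}{1-\beta}\1 .
\]
We have $\|\omega\|\le\|T0\|\le M\tau$. Also, since $\gl\tau\le1$,
\[
\frac{\gl\tau}{1-\beta}\le2,\qquad\Big|\frac{\gl\tau\beta}{1-\beta}-1\Big|\le\gl\tau .
\]
Hence, for $y\in Y$ and $|x-y|\le r$,
\begin{equation}\label{quant}
\begin{aligned}
\gl v_i^{\gl,1}(x)&\le\tau^{-1}\omega_i(y)+\ep+4C_Br+\gl(K+M\tau),\\
\gl v_i^{\gl,0}(x)&\ge\tau^{-1}\omega_i(y)-4C_Br-\gl(K+M\tau).
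\end{aligned}
\end{equation}

Next let $u^0$ and $u^1$ solve \eqref{CP} for $H^0$ and $H^1$. Write $t=t_0+l\tau$ with $t_0\in[0,\tau)$, and apply Proposition~\ref{sand} $l$ times, with $\gl=0$, to $u^1-\ep t\1$ and to $u^0$. By Lemma~\ref{kohl}, for $|x-y|\le r$,
\begin{align*}
u_i^1(x,t)&\le t\big(\tau^{-1}\omega_i(y)+\ep+2C_Br\big)+C,\\
u_i^0(x,t)&\ge t\big(\tau^{-1}\omega_i(y)-2C_Br\big)-C,
\end{align*}
where $C$ does not depend on $(x,t)$.

Every $x$ has a neighborhood in which these four inequalities hold with $y=[x]$. Therefore $\ow_i[H^1](x)\le\uw_i[H^0](x)+\ep+8C_Br$. It remains to let $r\to0$ and then $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\tilde\sigma$ be the sum of $\sigma$ and the Lebesgue measure. By Theorem~\ref{order}, the open intervals
\[
\Big(\sum_i\int\uw_i[H^\theta]\,d\tilde\sigma,\ \sum_i\int\ow_i[H^\theta]\,d\tilde\sigma\Big)
\]
are pairwise disjoint. Hence all but countably many of them are empty. For the corresponding $\theta$, the $G_\delta$ set $E(H^\theta)$ has full $\tilde\sigma$-measure, and in particular it is dense.

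For the last assertion, apply this to each $L$ in a countable dense subset of $C(\T^n\times\Xi\times Z)^m$. Take the union of the exceptional sets of parameters and the intersection of the sets $E(H^\theta)$. Since $\ow$ and $\uw$ are $1$-Lipschitz functions of $L$, the resulting sets serve for every $L$.
\end{proof}

For a single equation the finite game is deterministic, and the argument becomes quantitative.

\begin{theorem}\label{rate}
Let $m=1$ and $B=0$. Assume \eqref{H}, with $L$ Lipschitz in $x$ uniformly in the controls. Let $v^{\gl,\theta}$ solve \eqref{Pl} for $H+\theta|p|$. Then there is $C$ such that, for all $x\in\T^n$ and $\delta\in(0,1]$,
\[
\int_{-1}^1\Big(\sup_{0<\gl\le\delta}\gl v^{\gl,\theta}(x)-\inf_{0<\gl\le\delta}\gl v^{\gl,\theta}(x)\Big)d\theta\le C\delta^{1/(3n-1)}.
\]
In particular, for every $x$ and almost every $\theta\in[-1,1]$, $\gl v^{\gl,\theta}(x)$ converges at the rate $O(\gl^\alpha)$ for all $\alpha<1/(3n-1)$.
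\end{theorem}

\begin{proof}
For $\eta\in(0,1]$ we repeat the proof of Theorem~\ref{order} with
\[
H^0=H+(\theta-\eta)|p|,\qquad H^1=H+\theta|p|,\qquad\ep=\eta,\qquad\kappa=\eta/3 .
\]
We can take $r$ of order $\eta$. Then $\tau$ is of order $\eta^2$, and $Y$ can be chosen with $N\le C\eta^{-3n}$ points.

Here $T$ is the operator of a deterministic game with $N$ positions, whose costs $c_l$ are bounded by $M\tau$. Its mean payoff value is $\omega$, and both players have optimal positional strategies for the mean payoff \cite{EM}. Fix such a strategy for the minimizer. Every cycle that can be reached from $y$ then has mean cost at most $\omega(y)$. Decomposing a play into cycles and a simple path, we get
\[
\sum_{l=1}^k(c_l-\omega(y))\le2NM\tau\quad\text{for all }k .
\]
By Abel summation, $\sum_{l\ge1}\beta^l(c_l-\omega(y))\le2NM\tau$. The maximizer has a symmetric guarantee, and $z^\beta$ is the value for the payoff $\sum_{l\ge1}\beta^lc_l$. Thus \eqref{quant} holds with $K=2NM\tau$.

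Let $S(\theta)$ and $I(\theta)$ be the supremum and the infimum in the statement. They are bounded monotone functions, and \eqref{quant} gives
\[
S(\theta)\le I(\theta-\eta)+C(\eta+\delta\eta^{2-3n}).
\]
We integrate in $\theta$ and choose $\eta=\delta^{1/(3n-1)}$. For the last assertion, multiply the estimate by $\delta^{-\alpha}$ and sum over $\delta=2^{-k}$.
\end{proof}

\section{The ergodic problem for dynamics independent of the state}

In this section $g$ does not depend on $x$. We set
\[
H_i^\infty(p)=\max_\xi\min_\zeta\,[-g_i(\xi,\zeta)\cdot p].
\]
We assume that $B$ is irreducible and $B\1=0$; for $m=1$ this means $B=0$. The system is called \emph{ergodic} if, for every $L$, there is $c\in\R$ such that $\gl v^\gl$ and $u/t$ converge uniformly to $-c\1$.

Our nonresonance condition is the following.
\[\tag{NR}\label{NR}
\left\{\ \begin{minipage}{0.8\textwidth}
If $\nu\ne0$ and $H_i^\infty(\nu)=0$ for all $i$, then the functions $H_i^\infty$ are $C^1$ near $\nu$, and $\nu$ is not in the real linear span of
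\[
\{k\in\Z^n:k\cdot DH_i^\infty(\nu)=0\text{ for all }i\}.
\]
\end{minipage}\right.
\]
For a single smooth Hamiltonian it says that the cone $\{H^\infty=0\}\setminus\{0\}$ is a regular level set, transversal to every rational subspace. For $H^\infty(p)=d\cdot p$ it is Kronecker's condition on $d$.

\begin{theorem}\label{erg}
Under the standing assumptions of this section, the following hold.

\emph{(i)} The system with Hamiltonians $H_i+\theta|p|$ is ergodic for all but countably many $\theta\in\R$.

\emph{(ii)} If \eqref{NR} holds, then the system with Hamiltonians $H_i$ is ergodic.
\end{theorem}

The second part is based on a Liouville theorem.

\begin{proposition}\label{liou}
Assume \eqref{NR}. Then every solution $w\in C(\T^n)^m$ of
\begin{equation}\label{hom}
Bw+H^\infty[w]=0\quad\text{in }\T^n
\end{equation}
is constant.
\end{proposition}

\begin{proof}
Suppose that $w$ is not constant. The bounded function
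\[
\Lambda(h)=\max_{y,i}\,[w_i(y+h)-w_i(y)]
\]
vanishes at $0$ and is positive somewhere. For small $\delta>0$, the maximum of $\Lambda(h)-\delta|h|^2$ is therefore attained at some $h_0\ne0$. Let $\phi(h)=\delta|h|^2+|h-h_0|^2+a$, with $a$ chosen so that $\phi(h_0)=\Lambda(h_0)$. Then $\Lambda<\phi$ away from $h_0$, and $\nu:=D\phi(h_0)\ne0$. Set
\[
\Phi_i(x,y)=w_i(x)-w_i(y)-\phi(x-y)\le0 .
\]
Let $S\subset\R^n$ be the set of $y$ such that $\Phi_i(y+h_0,y)=0$ for some $i$. It is closed, periodic and nonempty.

We first record a consequence of irreducibility. Let $\ep\in[0,1)$, and let $\Phi_i(x,y)+\ep w_i(y)$ attain its maximum over $(x,y,i)$. Put $z_j=w_j(x)-(1-\ep)w_j(y)$ at the maximum point. By homogeneity $(1-\ep)w$ also solves \eqref{hom}. The two viscosity inequalities involve the same gradient $D\phi(x-y)$, and so
\[
0\ge(Bz)_i=\sum_{j\ne i}|b_{ij}|(z_i-z_j)\ge0 .
\]
By irreducibility, the maximum is attained at $(x,y,j)$ for every $j$, and all the viscosity inequalities are equalities. For $\ep=0$ this gives
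\begin{equation}\label{onS}
\Phi_j(y+h_0,y)=0,\qquad H_j^\infty(\nu)+(Bw)_j(y)=0\qquad\text{for }y\in S,\ j\in\I .
\end{equation}

Let $A=\max_{S\times\I}w$. For $\ep>0$ the maximum above is at least $\ep A$. Hence $w_j(y)\ge A$ at the maximum point, for every $j$. Letting $\ep\to0$, we find a point of $S$ at which $w=A\1$. By \eqref{onS},
\[
H_j^\infty(\nu)=0\quad\text{for all }j\in\I .
\]
In view of \eqref{NR}, the vectors $d_j=DH_j^\infty(\nu)$ are defined.

Next we show, in the manner of Bony \cite{Bo}, that $S-td_i\subset S$ for $t\ge0$ and $i\in\I$. Fix $i$ and $y^*\in\R^n$, and let $\bar y$ be a point of $S$ nearest to $y^*$. The function
\[
\psi(y)=|y-y^*|^2+|y-\bar y|^2-|\bar y-y^*|^2
\]
vanishes at $\bar y$ and is positive on the rest of $S$. Let $(x_\ep,y_\ep)$ maximize $\Phi_i(x,y)-\ep\psi(y)$. The maximum is nonnegative, so that
\[
\ep\psi(y_\ep)\le\Phi_i(x_\ep,y_\ep)\le0 .
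\]
It follows that $y_\ep\to\bar y$ and $p_\ep:=D\phi(x_\ep-y_\ep)\to\nu$ as $\ep\to0$. The numbers $z_j=w_j(x_\ep)-w_j(y_\ep)$ satisfy $z_i-z_j\ge\ep\psi(y_\ep)$. The viscosity inequalities thus give
\[
b_{ii}\,\ep\psi(y_\ep)\le(Bz)_i\le H_i^\infty(p_\ep-\ep D\psi(y_\ep))-H_i^\infty(p_\ep).
\]
Dividing by $\ep$ and letting $\ep\to0$, we obtain $d_i\cdot(\bar y-y^*)\le0$. Hence, for every $y$, the upper right derivative of $t\mapsto\dist(y-td_i,S)^2$ is nonpositive. This proves the claim.

Let $W$ be the linear span in \eqref{NR}. By Kronecker's theorem, the closed semigroup of $\T^n$ generated by the vectors $-td_i$, $t\ge0$, is the subtorus with tangent space $W^\perp$. So $S$ contains a translate of $W^\perp$. Let $y_1$ maximize $w_1$ on this translate. From $\Phi_1(y_1+h_0,y_1+h)\le0$ and \eqref{onS} we get
\[
0\ge w_1(y_1+h)-w_1(y_1)\ge\phi(h_0)-\phi(h_0-h)\quad\text{for }h\in W^\perp .
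\]
Thus $\nu$ is orthogonal to $W^\perp$, that is, $\nu\in W$. This contradicts \eqref{NR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{erg}]
Comparison with translates gives
\[
\|\gl v^\gl(\cdot+h)-\gl v^\gl\|\le\|L(\cdot+h,\cdot,\cdot)-L\| .
\]
So the family $(\gl v^\gl)$ is relatively compact in $C(\T^n)^m$. Since $|\gl H_i(x,p/\gl)-H_i^\infty(p)|\le\gl\|L\|$, each of its accumulation points as $\gl\to0$ solves \eqref{hom}.

It suffices to find one constant accumulation point. Indeed, such a point lies in $\ker B=\R\1$; call it $-c\1$. For each $\ep>0$ there is then a function $v=v^{\gl_0}$ with
\[
(c-\ep)\1\le Bv+H[v]\le(c+\ep)\1
\]
in the viscosity sense. By comparison,
\[
\|\gl v^\gl+c\1\|\le\ep+2\gl\|v\|,\qquad\|u(\cdot,t)+ct\1\|\le\ep t+2\|v\|+\|u_0\| .
\]
Part (ii) now follows from Proposition~\ref{liou}.

For (i), fix $L$ and choose an accumulation point $w^\theta$ for each $\theta$. If $\theta<\theta'$, then $w^{\theta'}\le w^\theta$ by Theorem~\ref{order}. We claim that $\max w_i^{\theta'}\le\min w_i^\theta$ for each $i$. Otherwise, for small $\delta>0$, the maximum of
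\[
w_i^{\theta'}(x)-w_i^\theta(y)-\delta|x-y|^2
\]
over $(x,y,i)$ is positive. At a maximum point we have $x\ne y$. The viscosity inequalities and \eqref{M} then give $2\delta(\theta'-\theta)|x-y|\le0$, which is absurd.

For each $i$ the intervals $(\min w_i^\theta,\max w_i^\theta)$ are thus pairwise disjoint. Hence $w^\theta$ is constant for all but countably many $\theta$. We conclude by using a countable dense set of functions $L$.
\end{proof}

We apply the theorem to the convex-concave eikonal equation, whose two-dimensional case was treated in \cite{Ca}.

\begin{corollary}
Let $\gamma>0$ and $n',n''\ge1$, and consider
\[
\gl v+|D'v|-\gamma|D''v|=\ell(x)\quad\text{in }\T^{n'}\times\T^{n''}.
\]
This equation is ergodic if $\gamma$ is transcendental. If $\gamma^2$ is rational, it is ergodic if and only if $|k'|\ne\gamma|k''|$ for all $k=(k',k'')\in\Z^{n'+n''}\setminus\{0\}$.
\end{corollary}

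\begin{proof}
Let $Q(p)=|p'|^2-\gamma^2|p''|^2$. Near a nonzero root $\nu$, the function $H^\infty$ is smooth, and $DH^\infty(\nu)$ is parallel to $DQ(\nu)$. If \eqref{NR} fails, then $Q$ is degenerate on a nonzero rational subspace $W$. In a basis of $W$ made of integer vectors, its matrix is $A'-\gamma^2A''$. Here $A'$ and $A''$ are integer matrices whose sum is positive definite.

The integer polynomial $\det(A'-tA'')$ vanishes at $\gamma^2$ but not at $-1$. Hence $\gamma$ is algebraic. If $\gamma^2$ is rational, the kernel of the matrix yields an integer vector $k\ne0$ with $Q(k)=0$. Conversely, for such a vector $k$ and $\ell=\cos(2\pi k\cdot x)$, we have $\gl v^\gl=\ell$.
\end{proof}

\section{Three examples}

Exceptional parameters occur even in the setting of Section 5, where $\gl v^\gl$ is equicontinuous. In the first example we use the period $2\pi$.

\begin{proposition}
There is a function $G\in C^\infty(\R^2\setminus\{0\})$, positively homogeneous of degree one, with the following property. For the solutions of
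\[
\gl v^\gl+G(Dv^\gl)=\ell(x):=10\cos x_1+\cos x_2,
\]
the functions $\gl v^\gl$ diverge on a nonempty open set.
\end{proposition}

\begin{proof}
Let $\chi$ be smooth and even, with values in $[0,1]$. We require it to be supported in $\{\frac1{12}<|t|<\frac16\}$ and equal to $1$ for $\frac1{10}\le|t|\le\frac18$. With $a_l=2^{-l^2}$, set
\[
G(p)=|p_1|\sum_{l\ge2}(-1)^la_l\,\chi(2^lp_2/p_1),
\]
and $G=0$ for $p_1=0$. The form \eqref{H} is available because, for large $C$,
\[
G(p)=\max_{|\xi|=1}\min_{|\zeta|\le1}(DG(\xi)+C\xi+C\zeta)\cdot p .
\]

Choose $\Phi\in C^1(\R)$ equal to $-11$ on $(-\infty,-5]$ and to $1$ on $[5,\infty)$, with $\Phi'>0$ in between. We also require that $\Phi(-4)=-6$, $\Phi(0)=\frac12$, and $\Phi(t)\le t+1$ for $t\ge-10$. Let $\gl_l=\sqrt{a_la_{l+1}}$. For large odd $l$, put
\[
w=\Phi(\psi),\qquad\psi=10\cos x_1-2^{-l}\dist(x_2,2\pi\Z).
\]
Every supergradient $p$ of $w$ has the form $\Phi'(\psi)(-10\sin x_1,q)$ with $|q|\le2^{-l}$. Also, $|10\sin x_1|\ge8$ wherever $\Phi'(\psi)\ne0$. Hence $G(p)\le Ca_{l+1}$ in all cases.

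If $|\psi|>4$ or $x_2\in2\pi\Z$, then $w\le\ell$. At the remaining points, either there is no supergradient, or $|q|=2^{-l}$ and $G(p)\le-a_l/C$. Since $a_l/\gl_l\to\infty$, it follows that $w-Ca_{l+1}/\gl_l$ is a subsolution of
\[
w+\gl_l^{-1}G(Dw)=\ell,
\]
which is the equation solved by $\gl_lv^{\gl_l}$. Thus $\liminf\gl_lv^{\gl_l}\ge\Phi(10\cos x_1)$ along odd $l$.

The substitution $v\mapsto-v(\cdot+(\pi,\pi))$ changes $G$ into $-G$. So the same argument gives $\limsup\gl_lv^{\gl_l}\le-\Phi(-10\cos x_1)$ along even $l$. Near $x_1=\pi/2$ the two bounds are close to $\frac12$ and $-\frac12$.
\end{proof}

Exceptional points can persist for a whole interval of parameters.

\begin{proposition}
There is $H=-g(x)\cdot p-L(x)$, with $g$ and $L$ smooth on a three-dimensional torus, with the following property. For every $\theta\in(0,\frac12)$, the functions $\gl v^\gl$ associated with $H+\theta|p|$ diverge at some point.
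\end{proposition}

\begin{proof}
Bowen's example \cite{Ta} provides a smooth vector field $X$ on $\T^2$, an orbit $y^0(t)$, and a smooth $\ell:\T^2\to[0,1]$ whose time averages along $y^0$ diverge. By the Hardy-Littlewood Tauberian theorem, $\gl J(\gl)$ diverges too, where
\[
J(\gl)=\int_0^\infty e^{-\gl t}\ell(y^0(t))\,dt .
\]
Rescaling time, we may assume that $X$ is $\frac16$-Lipschitz.

On $(\R/2\pi\Z)\times\T^2$ take $g=(\sin x,X(y))$ and $L=\ell(y)+b(x)$. Here $b\ge0$ is smooth, vanishes on $[0,\pi/6]$, and equals $1$ on $[\pi/3,5\pi/3]$. Then $v^\gl$ is the minimal discounted cost for
\[
\dot x=\sin x+\theta\alpha_1,\qquad\dot y=X(y)+\theta\alpha',\qquad|(\alpha_1,\alpha')|\le1 .
\]
Start at $(x_\theta,y^0(0))$, where $x_\theta=\arcsin\theta$. The control $\alpha_1=-1$ has cost $J(\gl)$.

For an arbitrary control, let $t_1\le\infty$ be the time at which $x$ reaches $\pi/3$. Put $s=x-x_\theta\ge0$ and $d=|y-y^0|$. Since $|\alpha'|^2\le2(1+\alpha_1)$, before time $t_1$ we have
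\[
\dot s\ge\tfrac12s+\theta(1+\alpha_1),\qquad\tfrac{d}{dt}(d^2)\le\tfrac12d^2+12\theta^2(1+\alpha_1).
\]
Therefore $d^2\le6s$ and $\int_0^{t_1}\sqrt s\,dt\le4\sqrt{\pi/3}$. After time $t_1$, $x$ stays in $[\pi/3,5\pi/3]$, where $L\ge1\ge\ell(y^0)$. Every control thus costs at least $J(\gl)-C$. Hence $v^\gl(x_\theta,y^0(0))=J(\gl)+O(1)$.
\end{proof}

Finally, Theorem~\ref{main} does not extend to all monotone matrices $B(x)$. The example adapts a mechanism found by Vigeral \cite{Vi} for stochastic games. We do not know whether the theorem holds when each off-diagonal entry and each row sum of $B(x)$ vanishes either identically or nowhere.

\begin{proposition}
There is a smooth monotone $3\times3$ matrix $B(x)$ on $\T^1$ with the following property. Let $H=(|p|-1,\,-|p|,\,-1)$. For every $|\theta|\le\frac12$, the functions $\gl v^\gl$ associated with $H+\theta|p|$ diverge on $[0,\frac14]$.
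\end{proposition}

\begin{proof}
Identify $\T^1$ with $[-\frac12,\frac12]$. Let $\chi$ be smooth, with values in $[0,1]$, supported in $(\frac12,\frac32)$, and with $\chi(1)=1$. For $l\ge3$ put
\[
x_l=(-\tfrac12)^l,\qquad\chi_l(x)=\chi(x/x_l),\qquad\ep_l=2^{-l^2},\qquad k_l=2^{-l^4}.
\]
Define $(Bw)_3=0$ and
\begin{align*}
(Bw)_1&=\sum_{l\text{ even}}k_l\chi_l\,[w_1-w_2+\ep_l(w_1-w_3)],\\
(Bw)_2&=\sum_{l\text{ odd}}k_l\chi_l\,[w_2-w_1+\ep_lw_2].
\end{align*}
Then $w=\gl v^\gl$ satisfies $w_3=1$ and
\[
\gl(w_1-1)+(1+\theta)|w_1'|+(Bw)_1=0,\qquad\gl w_2-(1-\theta)|w_2'|+(Bw)_2=0 .
\]

Let $l$ be large and even, and take $\gl=k_l\ep_l$ and $\delta=\ep_{l-1}/8$. Let $\varphi$ be the convex piecewise affine function with $\varphi(x_l)=0$ and with slopes $-4$, $-2\gl$, $1/x_l$ on $[-\frac12,-\frac14]$, $[-\frac14,x_l]$, $[x_l,\frac12]$, respectively. We claim that
\[
\ow=\big(\min\{1,\tfrac14+\delta+\varphi\},\ \tfrac14,\ 1\big)
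\]
is a supersolution.

The first inequality is clear where $\ow_1=1$. Elsewhere, only even indices $l'\ge l$ contribute to $(B\ow)_1$, and their brackets are at least $\delta-\ep_l\ge\ep_l$. At $x_l$ this gives $(B\ow)_1\ge\gl$. At the other points, every subgradient of $\ow_1$ has modulus at least $2\gl$, which suffices.

For the second inequality, note that $\ow_1-\ow_2\le\delta+\gl\le2\delta$ on $[-\frac14,0]$. This interval contains the supports of all $\chi_{l'}$ with $l'$ odd. The terms with $l'<l$ are therefore nonnegative. Those with $l'>l$ contribute at least $-k_{l+1}\ge-\gl/4$. This proves the claim, and so $w_2\le\frac14$ on $\T^1$.

For large odd $l$, the same argument applies to $(1-w_2(-x),\,1-w_1(-x))$, with $\theta$ replaced by $-\theta$. It gives $1-w_2\le\frac14+2\delta\le\frac13$ on $[0,\frac14]$ for $\gl=k_l\ep_l$. Hence $w_2$ has no limit on this interval.
\end{proof}

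\end{document}
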